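# Non-overdetermined boundary data do not determine a smooth potential in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In three dimensions the kernel of the Dirichlet-to-Neumann map depends on four variables, and the potential on three. We prove that no variable can be spared. For any family of linear boundary measurements of dimension less than four, we construct a continuum of real, smooth, compactly supported and arbitrarily small potentials with identical data. The same holds for conductivities. In particular, for a ball, the values of the kernel on a semialgebraic set determine the potential if and only if this set has an interior point. It also follows that the non-overdetermined Faddeev data of [Novikov 2006], which do determine small potentials, cannot be computed from any non-overdetermined family of linear measurements.

## 1. Introduction

The subject of this paper is the zero-energy Schrödinger equation
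$$-\Delta\psi+v(x)\psi=0,\qquad x\in D,\tag{1.1}$$
where
$$\begin{aligned}&D\subset\mathbb R^3\text{ is a bounded connected domain with }C^\infty\text{ boundary},\\ &v\in C_0^\infty(D)\text{ is real, and }0\text{ is not a Dirichlet eigenvalue of }-\Delta+v.\end{aligned}\tag{1.2}$$
Let $\Phi_v:\psi|_{\partial D}\mapsto\partial_n\psi|_{\partial D}$ be the Dirichlet-to-Neumann map. By [SU], [No1], $\Phi_v$ determines $v$. The operator $\Phi_v-\Phi_0$ has a smooth symmetric kernel on $\partial D\times\partial D$, and
$$\dim(\partial D\times\partial D)=4>3=\dim D.\tag{1.3}$$
For this reason the inverse problem is regarded as overdetermined.

Novikov [No2] removed the extra variable at the level of the Faddeev scattering amplitude $h(k,k')$. He proved that a small potential is determined by the values of $h$ on a three-dimensional set such as
$$\Gamma=\Big\{k=\frac p2+\frac{i|p|}2\omega(p),\ \ k'=-\frac p2+\frac{i|p|}2\omega(p):\ p\in\mathbb R^3\setminus\mathbb Re_3\Big\},\qquad\omega(p)=\frac{e_3\times p}{|e_3\times p|}.\tag{1.4}$$
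However, $h$ is found from $\Phi_v$ through an integral equation that contains the whole kernel. For electrical impedance tomography this leaves the following question.

**Problem 1.** Is there a family of linear measurements of $\Phi_v$, depending on three variables only, that determines $v$, at least when $v$ is small?

The number of variables needs a definition. For a ball the kernel is real analytic, so even a suitable countable set of its values contains all the information. We therefore count the independent numbers that the measurements provide at a given resolution.

A *measurement* is a distribution $\mu$ on $\partial D\times\partial D$. For a family $\mathcal M$ of measurements and a smooth kernel $\phi$, put $\mathcal M(\phi)=(\mu(\phi))_{\mu\in\mathcal M}$. Let $Y_\alpha$, where $\alpha=(l,m)$, $|m|\le l$ and $|\alpha|:=l$, be the standard real homogeneous harmonic polynomials, orthonormal on $\mathbb S^2$. Place the origin at any point of $D$ and expand the Poisson kernel of the Laplacian there:
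$$P(x,y)=\sum_\alpha P_\alpha(x)Y_\alpha(y),\qquad x\in\partial D.\tag{1.5}$$
For the unit ball, $P_\alpha=Y_\alpha$. With $f\odot f'=\frac12(f\otimes f'+f'\otimes f)$, define
$$d(L)=\dim_{\mathbb R}\operatorname{span}_{\mathbb R}\{\mathcal M(P_\alpha\odot P_\beta):\ |\alpha|,|\beta|\le L\}.\tag{1.6}$$
For complete data, $d(L)$ is of order $L^4$. We say that $\mathcal M$ has *dimension less than four* if
$$d(L)=O(L^s)\quad\text{for some }s<4.\tag{1.7}$$

Our results are:

(I) non-uniqueness for every family satisfying (1.7), which answers Problem 1 in the negative (Theorem 2.1);

(II) a necessary and sufficient condition for uniqueness from a semialgebraic set of source–receiver pairs on a sphere (Corollary 2.1);

(III) the corresponding non-uniqueness for smooth conductivities (Corollary 2.2).

Non-overdetermined restrictions of the Dirichlet-to-Neumann map are used for numerical reconstruction in [K], [KLZ]. Finitely many measurements suffice when $v$ lies in a known finite-dimensional space and obeys a known bound [AS]. Measurements on any open boundary patch determine a smooth metric up to the natural gauge [O1], but these data still depend on four variables. Counting multipoles as in (1.6) goes back to [M]; see also [SJ].

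The closest published counterexamples that we know are of two kinds. Conductivities invisible to *finitely many* electrodes are constructed in [CHS]. *Bounded measurable* conductivities with the same complete data are constructed in [O2]. In the present paper the coefficients are smooth, there are infinitely many measurements, and the linearized problem may be uniquely solvable.

Several of our tools have known origins. We correct errors by the quadratic effect of faster and faster oscillations, as in [Na]; for this effect in scattering theory see [DVW]. The count in Lemma 5.1 is that of the rank bound of [B], [P], and its proof uses the classical maximal volume principle. The subtracted Green function in Section 7 comes from the theory of unique continuation [S].

## 2. Main results

**Theorem 2.1.** *Let $D$ be as in (1.2), and let $\mathcal M$ satisfy (1.7). Let $B$ be a ball centred at the origin with $\bar B\subset D$. Then every $C^\infty$-neighbourhood of zero contains pairwise distinct real potentials $v_t\in C_0^\infty(B)$, $|t|\le t_0$, where $t_0>0$, such that*
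$$\mathcal M(\Phi_{v_t}-\Phi_0)\ \text{ does not depend on }t.\tag{2.1}$$

The bound $s<4$ cannot be improved, since complete data satisfy $d(L)=O(L^4)$ and determine $v$.

**Corollary 2.1.**

(a) *Let $D$ be the unit ball and let $Z\subset\mathbb S^2\times\mathbb S^2$ be semialgebraic. The map $v\mapsto(\Phi_v-\Phi_0)|_Z$ is injective on the class (1.2) if and only if $Z$ has an interior point.*

(b) *For the unit ball, Theorem 2.1 applies to any set of matrix elements $\langle\Phi_vY_\alpha,Y_\beta\rangle$ that contains $O(L^s)$ elements with $|\alpha|,|\beta|\le L$, where $s<4$.*

(c) *For any $D$, Theorem 2.1 applies to the data*
$$h^{\exp}(k,k')=(2\pi)^{-3}\iint e^{-ik'x}(\Phi_v-\Phi_0)(x,y)\,e^{iky}\,dx\,dy,\qquad(k,k')\in\Gamma.\tag{2.2}$$

Part (a) covers, for example, source and receiver at the same height, or at a fixed distance from each other.

**Corollary 2.2.** *Under the assumptions of Theorem 2.1 there are pairwise distinct positive conductivities $\sigma_t\in C^\infty(\bar D)$, $|t|\le t_0$, arbitrarily close to $1$ in $C^\infty$ and equal to each other outside $B$, whose voltage-to-current maps satisfy $\mathcal M(\Lambda_{\sigma_t}-\Lambda_{\sigma_0})=0$.*

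Let us compare these results with [No2]. The functions $h|_\Gamma$ and $h^{\exp}|_\Gamma$ have the same Born approximation, namely the Fourier transform of $v$. The first determines small potentials and the second does not. Moreover, by Theorem 2.1 of [No2], small distinct potentials $v_t$ have distinct $h|_\Gamma$. Hence $h|_\Gamma$ is not a function of any data satisfying (1.7).

Our potentials depend on $\mathcal M$, and we make no claim about generic potentials.

Theorem 2.1 follows from Propositions 5.1 and 6.1. We take $v_t=b+q_t$, where $b$ is supported in a shell and $q_t$ in the cavity of this shell. The proof has three parts.

(1) Oscillating potentials can correct those entries of a multipole matrix in which one degree is much smaller than the other, or one index belongs to a thin set $V$ (Section 4).

(2) The background $b$ can be chosen so that, as seen by $\mathcal M$, each remaining entry is an exponentially small combination of entries with an index in $V$ (Section 5). Only this part uses (1.7).

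(3) An iteration then makes $q_t$ exactly invisible to $\mathcal M$ (Section 6).

The lemmas are proved in Sections 7–10, except for Lemma 4.4, which is proved where it is stated.

## 3. Some results on the direct problem

We write $B_r=\{|x|<r\}$, and $\mathcal H_N$ for the harmonic polynomials of degree at most $N$. Recall that $|Y_\alpha(x)|\le(|\alpha|+1)|x|^{|\alpha|}$.

A real potential $v\in C_0^\infty(D)$ is called *small* if $\|v\|_\infty(\operatorname{diam}D)^2$ is less than a suitable absolute constant. By the Neumann series, the Dirichlet Green function of $-\Delta+v$ then satisfies $|G_v(x,y)|\le|x-y|^{-1}$. All potentials in the construction are small. For a background $b$ and a perturbation $v$ put
$$f^v=f-G_{b+v}(vf),\qquad T(b,v)(f,f')=\int vf\,f'^{\,v}dx.\tag{3.1}$$
The form $T(b,v)$ is symmetric. The resolvent identity gives
$$f^v=f-G_b(vf^v),\qquad T(b,v+p)(f,f')=T(b,v)(f,f')+T(b+v,p)(f^v,f'^{\,v}).\tag{3.2}$$

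In the rest of this section, and in Section 4, we assume that
$$\bar B_{10}\subset D,\qquad b=0\text{ on }B_{10},\qquad\operatorname{supp}v\subset\{1\le|x|\le2\}.\tag{3.3}$$
Let $P^b_\alpha$ be the coefficients (1.5) of the Poisson kernel of $-\Delta+b$. This kernel is harmonic in $y\in B_{10}$, so $\|P^b_\alpha\|_{C^k}\le C_k9^{-|\alpha|}$. Green's formula yields
$$\Phi_{b+v}-\Phi_b=\sum_{\alpha,\beta}T_{\alpha\beta}(v)\,P_\alpha^b\odot P_\beta^b,\qquad T_{\alpha\beta}(v)=T(b,v)(Y_\alpha,Y_\beta),\tag{3.4}$$
where
$$|T_{\alpha\beta}(v)|\le C(|\alpha|+1)(|\beta|+1)2^{|\alpha|+|\beta|}.\tag{3.5}$$
In the same way, for $|y|<|x|<9$,
$$G_b(x,y)=\sum_\alpha S_\alpha(x)Y_\alpha(y),\qquad S_\alpha=\frac{Y_\alpha}{(2|\alpha|+1)|x|^{2|\alpha|+1}}+H_\alpha,\tag{3.6}$$
where $H_\alpha$ is harmonic and $|H_\alpha|\le C9^{-|\alpha|}$ in $B_9$. In particular, $|S_\alpha|\le C$ for $1\le|x|\le3$.

For $u$ harmonic in a spherical shell inside $B_9$, define
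$$c_\alpha(u)=\int_{|x|=r}(S_\alpha\partial_nu-u\,\partial_nS_\alpha),\qquad s_\alpha(u)=\int_{|x|=r}(u\,\partial_nY_\alpha-Y_\alpha\partial_nu).\tag{3.7}$$
These integrals do not depend on the sphere chosen in the shell. We have $c_\alpha(Y_\beta)=s_\alpha(S_\beta)=\delta_{\alpha\beta}$, and $c_\alpha(S_\beta)=0$ by the symmetry of $G_b$. Hence, by (3.2), on spheres enclosing $\operatorname{supp}v$,
$$c_\beta(Y_\alpha^v)=\delta_{\alpha\beta},\qquad c_\beta(S_\gamma^v)=0.\tag{3.8}$$

For $b=0$ we also use the transmission matrix
$$A_{\gamma\alpha}(v)=\delta_{\gamma\alpha}-T(0,v)(S_\gamma,Y_\alpha).\tag{3.9}$$
By (3.2) and (3.6), $Y^v_\alpha=\sum_\gamma A_{\gamma\alpha}Y_\gamma$ in $B_1$, and
$$P^v_\gamma=\sum_\alpha A_{\gamma\alpha}P_\alpha,\qquad s_\alpha(S_\gamma^v)=A_{\gamma\alpha}.\tag{3.10}$$
If $\operatorname{supp}v\subset\bar B_\rho$, then
$$|A_{\gamma\alpha}-\delta_{\gamma\alpha}|\le C(|\alpha|+1)\rho^{|\alpha|}.\tag{3.11}$$

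**Lemma 3.1.** *For $K\ge1$ the matrix $(A_{\gamma\alpha}(v))_{|\gamma|,|\alpha|\le K}$ is invertible, and the entries of its inverse are at most $CK^C2^K$ in modulus.*

The proof is in Section 7.

## 4. Local forms and one step of the iteration

Put $\delta=C_*\varepsilon$, where $C_*\ge10$ is the absolute constant found in the proof of Lemma 4.2. Fix $\varepsilon>0$ so small that
$$\delta<1/20,\qquad s(1+7\delta)<4\theta,\qquad\text{where }\theta=1-2\delta.\tag{4.1}$$
The thin set of indices is
$$V=\{(l,m):\ l\in\mathcal S,\ |m|\le l^\theta\},\qquad\mathcal S=\{\lfloor k^{1/\theta}\rfloor:\ k=1,2,\dots\}.\tag{4.2}$$
Starting from a large number $E_0$, define
$$E_{j+1}=E_j+E_j^{1-\varepsilon},\qquad r_j=2\exp\big(-(\ln E_j)^{-1/2}\big),\qquad K_j=E_j^{1-\delta},\qquad L_j=E_j^{1+\varepsilon}.\tag{4.3}$$
All statements below hold for sufficiently large $E_0$, with constants independent of $E_0$ and $j$. Within step $j$ we write $E,r,K,L$ without the index. Since $\ln(r_{j+1}/r_j)\sim\frac12E^{-\varepsilon}(\ln E)^{-3/2}$, we have
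$$(l+1)(r+E^{-2})^l\le\begin{cases}E\,r_{j+1}^l,&l\ge0,\\ \exp(-E^{1-\varepsilon/2})\,r_{j+1}^l,&l>L.\end{cases}\tag{4.4}$$
For rows and matrices we use the norms
$$\|a\|_r=\sup_\alpha|a_\alpha|r^{-|\alpha|},\qquad\|M\|_r=\sup_{\alpha,\beta}|M_{\alpha\beta}|r^{-|\alpha|-|\beta|}.$$
The operator $\Pi$ replaces by zero the entries of a row or matrix that have an index of degree greater than $L$.

Choose a maximal $E^{-3}$-separated set $\{x_i\}$ on the sphere $|x|=r$. It has $O(E^6)$ points. Partition the sphere into cells $\omega_i\subset\bar B(x_i,E^{-3})$, and put
$$U_i=\bar B(x_i,2E^{-3}),\qquad U=\{x:\ \big||x|-r\big|<E^{-2}\}.$$
A *local form* is a sum $F=\sum_iF_i$, where $F_i$ is a real symmetric bilinear form on the functions harmonic near $U_i$. We put $\|F\|=\sum_i\|F_i\|$, where $\|F_i\|$ refers to the supremum norm on $U_i$.

**Lemma 4.1.** *Let $w$ be a small potential vanishing in $U$, and let $F$ be a local form with $\|F\|\le\exp(-E+E^{1-\varepsilon})$. Then there is a real $p\in C_0^\infty(U)$ such that $\|p\|_{C^k}\le C_ke^{-E/3}$ for all $k$, and*
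$$|T(w,p)(u,u')-F(u,u')|\le\exp(-E-E^{1-\varepsilon/2})\sup_U|u|\,\sup_U|u'|\tag{4.5}$$
*for all $u,u'$ harmonic in $U$.*

Put $g=\frac{\varepsilon}{10}(\ln E)^{-1/2}$. Let $\mathcal X$ be the set of real functions $u_1+u_2$ such that $u_1\in\mathcal H_L$ with $|u_1|\le1$ on $B_r$, and $u_2$ is harmonic with $|u_2|\le1$ in the shell $re^{-g}<|x|<3$.

**Lemma 4.2.** *Let $\lambda$ stand for $c$ or $s$ in (3.7). Let $M_{\gamma\alpha}$, where $|\gamma|\le K$ and $|\alpha|\le L$, be real numbers with $|M_{\gamma\alpha}|\le r^{|\alpha|}$. Then there is a local form $F$ with $\|F\|\le\exp(2E^{1-2\varepsilon})$ such that, for $u,u'\in\mathcal X$,*
$$\Big|F(u,u')-\sum_{\gamma,\alpha}M_{\gamma\alpha}\big(\lambda_\gamma(u)c_\alpha(u')+c_\alpha(u)\lambda_\gamma(u')\big)\Big|\le\exp(-E^{1-\delta/2}).\tag{4.6}$$

**Lemma 4.3.** *Let $M$ be a real symmetric matrix with $\|M\|_r\le1$. Then there is a local form $F$ with $\|F\|\le\exp(E^{1-3\delta/2})$ such that $F(Y_\alpha,Y_\beta)=M_{\alpha\beta}$ whenever $\alpha\in V$ and $|\alpha|,|\beta|\le L$.*

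These lemmas are proved in Sections 8 and 9.

We shall twice construct a potential as the limit of sums $v_j=p_0+\dots+p_{j-1}$, $v_0=0$. At step $j$ we choose a local form $F$ and take $p_j$ from Lemma 4.1, with $w=b+v_j$. The series converges in $C^\infty$. Its sum is supported in $1\le|x|\le2$ and tends to zero in $C^\infty$ as $E_0\to\infty$.

At step $j$, let $v'$ be the sum of those $p_i$ for which $E_i\le E^{1-\varepsilon/4}$. By (4.3),
$$\operatorname{supp}v'\subset B_{re^{-g}},\qquad\|v_j-v'\|_\infty\le\exp(-E^{1-\varepsilon/3}).\tag{4.7}$$
Put $u_\alpha=Y_\alpha^{v'}$ and $f_\gamma=S_\gamma^{v'}$. Then
$$\begin{aligned}&|u_\alpha-Y_\alpha|\le C(|\alpha|+1)(re^{-g})^{|\alpha|},\\&E^{-2}r^{-|\alpha|}u_\alpha\in\mathcal X\ \text{ for }|\alpha|\le L,\qquad E^{-2}f_\gamma\in\mathcal X\ \text{ for all }\gamma.\end{aligned}\tag{4.8}$$

**Lemma 4.4.** *Let $\tau_j=\exp(-E_j-2E_j^{1-\varepsilon})$, so that $\tau_j=o(e^{-E_{j+1}})$. If $\|F\|\le\exp(-E+E^{1-\varepsilon})$, then the matrices $T(v)=(T_{\alpha\beta}(v))$ satisfy*
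$$\big\|T(v_{j+1})-T(v_j)-\Pi\big(F(u_\alpha,u_\beta)\big)_{\alpha,\beta}\big\|_{r_{j+1}}\le\tau_j.\tag{4.9}$$
*If $b=0$, then every row $a_\gamma(v)=(A_{\gamma\alpha}(v))_\alpha$ satisfies*
$$\big\|a_\gamma(v_{j+1})-a_\gamma(v_j)+\Pi\big(F(f_\gamma,u_\alpha)\big)_\alpha\big\|_{r_{j+1}}\le\tau_j.\tag{4.10}$$
*Finally, for a row or matrix $R$,*
$$\|R\|_{r_j}\le e^{-E_j}\quad\Longrightarrow\quad\|R-\Pi R\|_{r_{j+1}}\le\tau_j.\tag{4.11}$$

*Proof.* Let $f,f'$ be among the functions $Y_\alpha,S_\gamma$. By (3.2), (4.5) and (4.7), the increment of $T(b,v_j)(f,f')$ differs from $F(f^{v'},f'^{\,v'})$ by at most
$$C\exp(-E-E^{1-\varepsilon/2})\sup|f|\,\sup|f'|,$$
where the suprema are over $1\le|x|\le r+E^{-2}$. Apply the first line of (4.4) to this error. Apply the second line to the entries of $F$ and of $R$ removed by $\Pi$. ∎

## 5. Construction of the background potential

**Lemma 5.1.** *Let $X=\mathbb R^N$ carry a weighted supremum norm, and let $\mathcal B:X\times X\to\mathbb R^d$ be symmetric and bilinear. Let $w_1^0,\dots,w_n^0\in X$, where $n(n-1)/2>d$. Then there are $w_i\in X$ with $\|w_i-w_i^0\|\le1$ and the following property. For all $z,z'$ in the unit ball of $X$,*
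$$\mathcal B(z,z')=\sum_i\xi_i\,\mathcal B(w_i,z')+\sum_i\xi_i'\,\mathcal B(z,w_i)+\sum_{i<k}\xi_{ik}\,\mathcal B(w_i,w_k),\tag{5.1}$$
*with real coefficients, depending on $z$ and $z'$, of modulus at most $108N^2n^4$.*

The proof is in Section 10.

For a pair of indices put $l_-=\min(|\alpha|,|\beta|)$ and $l_+=\max(|\alpha|,|\beta|)$. The entries that we cannot correct directly are those in
$$\mathcal F=\{(\alpha,\beta):\ \alpha,\beta\notin V,\ \ l_-\ge l_0,\ \ l_+\le l_-^{1+2\delta}\}.\tag{5.2}$$

**Proposition 5.1.** *Let $\bar B_{500}\subset D$, and let (1.7) hold. Then there are a potential $b$, supported in $50\le|x|\le100$ and arbitrarily small in $C^\infty$, a number $l_0$, and real symmetric matrices $\nu^{\alpha\beta}$, $(\alpha,\beta)\in\mathcal F$, such that*
$$\mathcal M(P^b_\alpha\odot P^b_\beta)=\sum_{\gamma,\gamma'}\nu^{\alpha\beta}_{\gamma\gamma'}\,\mathcal M(P^b_\gamma\odot P^b_{\gamma'}),\tag{5.3}$$
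$$\|\nu^{\alpha\beta}\|_r\le2^{-l_-}r^{-|\alpha|-|\beta|}\qquad\text{for }1\le r\le2.\tag{5.4}$$
*Moreover, $\nu^{\alpha\beta}_{\gamma\gamma'}=0$ unless $|\gamma|,|\gamma'|\le l_+$ and one of $\gamma,\gamma'$ belongs to $V$.*

*Proof.* Shrink the coordinates by the factor $50$. We run the iteration of Section 4 with zero background, and call its limit $b$.

*Step 1: a linear problem.* Let rows $R_\gamma=\Pi R_\gamma$ with $\|R_\gamma\|_r\le1$ be given for $|\gamma|\le K$. We claim that there is a local form $F$ with $\|F\|\le\exp(E^{1-\varepsilon})$ such that, for $|\alpha|\le L$,
$$F(f_\gamma,u_\alpha)=R_{\gamma\alpha}\ \text{ if }|\gamma|\le K,\qquad|F(f_\gamma,u_\alpha)|\le5^Kr^{|\alpha|}\ \text{ if }|\gamma|>K.\tag{5.5}$$

By Lemma 3.1, the system
$$\sum_{|\beta|\le K}A_{\gamma\beta}(v')M_{\beta\alpha}=R_{\gamma\alpha},\qquad|\gamma|\le K,$$
has a solution with $|M_{\beta\alpha}|\le E^C2^Kr^{|\alpha|}$. Apply Lemma 4.2, with $\lambda=s$, to a multiple of $M$. By (3.8), (3.10) and (4.8), we obtain a local form of norm at most $E^C2^K\exp(2E^{1-2\varepsilon})$ such that, uniformly in all $\gamma$,
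$$F(f_\gamma,u_\alpha)=\sum_{|\beta|\le K}A_{\gamma\beta}(v')M_{\beta\alpha}+o(1)\,r^{|\alpha|}.$$
Here we used $K=o(E^{1-\delta/2})$. The equations in (5.5) thus hold up to rows of norm at most $1/2$. By (3.11), all rows have norm at most $E^C4^K$. Repeating the construction for the remainder and summing the geometric series proves the claim.

*Step 2: the iteration.* We give each row of $A$ a finitely supported target $a_\gamma^0+z_\gamma$, defined in the course of the iteration.

At the first step $j$ with $K_j\ge|\gamma|$, let $a^0_\gamma$ be the row $a_\gamma(v_j)$ truncated to $|\alpha|\le E_j^{1+2\varepsilon}$. By (3.11) and (4.3),
$$\|a_\gamma(v_j)-a^0_\gamma\|_{r_j}\le\tfrac14e^{-E_j}.\tag{5.6}$$
If $|\gamma|>K_0$, then $E_j\le2|\gamma|^{1/(1-\delta)}$, and therefore
$$a_\gamma^0\ \text{ is supported in }\ |\alpha|\le|\gamma|^{1+2\delta}.\tag{5.7}$$

Let $V_k=\{\gamma\in V:2^{k-1}<|\gamma|\le2^k\}$. For large $k$ this set has at least $c\,2^{2\theta k}$ elements. Let $j_k$ be the first $j$ with $K_j\ge2^k$. Let $X_k$ be the space of rows supported in $|\alpha|\le2^{k(1+7\delta)}$, with the norm
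$$\|z\|_{X_k}=4\max_\alpha\frac{|z_\alpha|}{W_{j_k}(|\alpha|)},\qquad W_j(l)=\sum_{i\ge j}e^{-E_i}r_i^{\,l}.$$
Consider the bilinear map
$$\mathcal B(z,z')=\sum_{\alpha,\beta}z_\alpha z'_\beta\,\mathcal M(P_\alpha\odot P_\beta).$$
By (1.7), its values on $X_k\times X_k$ span a space of dimension $O(2^{ks(1+7\delta)})$. By (4.1) and (5.7), there is $k_0$ such that Lemma 5.1 applies to the rows $a^0_\gamma$, $\gamma\in V_k$, whenever $k\ge k_0$. These rows are all known at the beginning of step $j_k$. At that moment we apply the lemma and write the resulting vectors as $a_\gamma^0+z_\gamma$. Since $\|z_\gamma\|_{X_k}\le1$, dividing each entry in proportion to the terms of $W_{j_k}$ gives
$$z_\gamma=\sum_{i\ge j_k}z^i_\gamma,\qquad\|z_\gamma^i\|_{r_i}\le\tfrac14e^{-E_i}.$$
In all other cases put $z_\gamma=0$ and $z_\gamma^i=0$.

We maintain the estimate
$$\|R_\gamma^j\|_{r_j}\le e^{-E_j}\ \text{ for }|\gamma|\le K_j,\qquad\text{where }\ R_\gamma^j=a_\gamma(v_j)-a_\gamma^0-\sum_{i\le j}z_\gamma^i.\tag{5.8}$$
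For rows that enter at step $j$, it follows from (5.6). Given (5.8), apply Step 1 to the rows $e^E\,\Pi R^j_\gamma$, and use $e^{-E}F$ to define $p_j$. By (4.10) and (4.11),
$$\|R_\gamma^{j+1}\|_{r_{j+1}}\le2\tau_j+\tfrac14e^{-E_{j+1}}\le e^{-E_{j+1}}\qquad\text{for }|\gamma|\le K_j.$$
This closes the induction. In the limit, the rows $a_\gamma=a_\gamma(b)$ satisfy $a_\gamma=a_\gamma^0+z_\gamma$ exactly.

*Step 3: the relations.* Summing (4.10) and using (5.5), we find
$$|A_{\gamma\alpha}(b)-\delta_{\gamma\alpha}|\le2\cdot5^{|\gamma|}W_0(|\alpha|).$$
Also $W_0\le2e^{E_j}W_j$ and $1\le e^{E_j}W_j$. Consequently,
$$\|a_\gamma\|_{X_k}\le20\cdot5^{|\gamma|}\exp(E_{j_k})\qquad\text{whenever }a_\gamma\in X_k.\tag{5.9}$$

Let $l_0$ be large, let $(\alpha,\beta)\in\mathcal F$, and choose $k$ with $2^k\le l_-^{1-2\delta}<2^{k+1}$. Since $(1+2\delta)^2<(1-2\delta)(1+7\delta)$, property (5.7) shows that $a_\alpha,a_\beta\in X_k$. In addition, $E_{j_k}=o(l_-)$. Lemma 5.1 and (5.9) now give
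$$\mathcal B(a_\alpha,a_\beta)=\sum_{\gamma\in V_k}\xi_\gamma\mathcal B(a_\gamma,a_\beta)+\sum_{\gamma\in V_k}\xi'_\gamma\mathcal B(a_\alpha,a_\gamma)+\sum_{\gamma,\gamma'\in V_k}\xi_{\gamma\gamma'}\mathcal B(a_\gamma,a_{\gamma'}),\tag{5.10}$$
with $|\xi_\gamma|\le6^{|\alpha|}$, $|\xi'_\gamma|\le6^{|\beta|}$ and $|\xi_{\gamma\gamma'}|\le6^{|\alpha|+|\beta|}$.

By (3.10), $\mathcal B(a_\gamma,a_{\gamma'})=\mathcal M(P^b_\gamma\odot P^b_{\gamma'})$. Returning to the original coordinates multiplies $P^b_\gamma$ by $50^{-|\gamma|}$, up to a common factor. After symmetrization, (5.10) becomes (5.3), with the stated support property. Its three sums contribute to $r^{|\alpha|+|\beta|}\|\nu^{\alpha\beta}\|_r$ at most
$$(12/50)^{|\alpha|}\,50^{2^k},\qquad(12/50)^{|\beta|}\,50^{2^k},\qquad(12/50)^{|\alpha|+|\beta|}\,50^{2^{k+1}}.$$
Since $2^k=o(l_-)$, estimate (5.4) follows for large $l_0$. ∎

## 6. Finding potentials with the same data as the background

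**Proposition 6.1.** *Let $b$ be as in Proposition 5.1, and fix $(\alpha_0,\alpha_0)\in\mathcal F$. For every $C^\infty$-neighbourhood of zero and every sufficiently small real $t$, there is $q_t$ in this neighbourhood, supported in $1\le|x|\le2$, such that*
$$T_{\alpha_0\alpha_0}(q_t)=t,\qquad\mathcal M(\Phi_{b+q_t}-\Phi_b)=0.\tag{6.1}$$

*Proof.* Put $\mathcal F'=\mathcal F\setminus\{(\alpha_0,\alpha_0)\}$. For a symmetric matrix $M$, let $M^\circ$ be $M$ with its entries in $\mathcal F'$ replaced by zero, and define
$$\mathcal PM=M^\circ+\sum_{(\alpha,\beta)\in\mathcal F'}M_{\alpha\beta}\,\nu^{\alpha\beta}.$$
Since $\sum_{\mathcal F}2^{-l_-}<\infty$, estimate (5.4) shows that $\mathcal P$ is bounded in $\|\cdot\|_r$, uniformly for $1\le r\le2$. It is a projection onto the matrices vanishing on $\mathcal F'$, and it preserves the range of $\Pi$.

Let $Z=I_0-\nu^{\alpha_0\alpha_0}$, where $I_0$ has the single nonzero entry $1$ at $(\alpha_0,\alpha_0)$. It suffices to solve
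$$\mathcal PT(q)=tZ.\tag{6.2}$$
Indeed, the entry $(\alpha_0,\alpha_0)$ of (6.2) is the first equality in (6.1). By (5.3), replacing $T$ by $\mathcal PT$ in (3.4) does not change the data, and the matrix $Z$ gives zero data. The series involved converge absolutely by (3.5) and (5.4).

We run the iteration of Section 4 with background $b$ and a new $E_0$, so large that $K_0>|\alpha_0|\ge l_0$.

*Step 1: a linear problem.* Let $R=\Pi R$ be a symmetric matrix that vanishes on $\mathcal F'$, with $\|R\|_r\le1$. We claim that there is a local form $F$ with
$$\|F\|\le\exp(E^{1-\varepsilon}),\qquad\mathcal P\,\Pi\big(F(u_\alpha,u_\beta)\big)=R.\tag{6.3}$$

Let $F^1$ be the form given by Lemma 4.3 for $R$, and put $M^1=\Pi(F^1(u_\alpha,u_\beta))$. Then
$$\|M^1\|_r\le H:=E^C\exp(E^{1-3\delta/2}).$$
Consider a pair with both degrees in $(K,L]$. Since $L\le K^{1+2\delta}$, it either belongs to $\mathcal F'$ or has an index in $V$. In the second case, (4.8) gives
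$$|M^1_{\alpha\beta}-R_{\alpha\beta}|\le He^{-gK}r^{|\alpha|+|\beta|}=o(1)\,r^{|\alpha|+|\beta|}.$$

Next, write the part of $R-M^1$ with $l_-\le K$ as $M+M^{T}$, where $M_{\gamma\alpha}$ vanishes for $|\gamma|>K$ and $|M_{\gamma\alpha}|\le2^{K+1}Hr^{|\alpha|}$. Apply Lemma 4.2 with $\lambda=c$. By (3.8) and (4.8), we obtain a local form $F^2$ of norm at most $\exp(3E^{1-2\varepsilon})$ such that $M^2=\Pi(F^2(u_\alpha,u_\beta))$ satisfies $\|M^2-M-M^T\|_r=o(1)$.

Hence $M^1+M^2-R=R'+R''$, where $\|R'\|_r=o(1)$, the matrix $R''$ is supported in $\mathcal F'\cap\{l_->K\}$, and $\|R''\|_r\le H$. By (5.4),
$$\|\mathcal PR''\|_r\le CL^4H\,2^{-K}=o(1).$$
Thus $F^1+F^2$ solves (6.3) up to a remainder of norm at most $1/2$. This remainder again lies in the range of $\Pi$ and vanishes on $\mathcal F'$. Repetition and summation prove the claim.

*Step 2: the iteration.* Put $R^j=tZ-\mathcal PT(v_j)$. For small $t$ we have $\|R^0\|_{r_0}\le e^{-E_0}$. Suppose that $\|R^j\|_{r_j}\le e^{-E_j}$. Apply Step 1 to $e^E\,\Pi R^j$, and use $e^{-E}F$ to define $p_j$. By (4.9) and (4.11),
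$$\|R^{j+1}\|_{r_{j+1}}\le C\tau_j\le e^{-E_{j+1}}.$$
Let $q_t=\lim v_j$. By (3.5), (5.4) and dominated convergence, $\mathcal PT(v_j)\to\mathcal PT(q_t)$ entrywise. This proves (6.2). ∎

*Proof of Theorem 2.1.* A dilation multiplies $\Phi_v$ and each $P_\alpha$ by nonzero constants, so we may assume that $B=B_{500}$. Take the potentials $b+q_t$. By (6.1) they are pairwise distinct and have the same data. ∎

*Proof of Corollary 2.1.* (a) If $Z$ has an interior point, the real analytic kernel is determined everywhere, and so is $v$ by [SU], [No1]. Otherwise $Z$ lies in the zero set of a polynomial, of some degree $n$, that does not vanish identically on $\mathbb S^2\times\mathbb S^2$. On this manifold, the polynomials of degree at most $L$ in each of $x$ and $y$ form a space of dimension $(L+1)^4$. The multiples of our polynomial form a subspace of dimension at least $(L+1-n)^4$. Hence $d(L)=O(L^3)$.

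(b) This follows from $P_\alpha=Y_\alpha$ and orthogonality.

(c) The integral $\int_{\partial D}P_\alpha e^{ikx}$ is the coefficient of $Y_\alpha$ in the harmonic function $e^{ikx}$, and so is a polynomial of degree $|\alpha|$ in $k$. The set $\Gamma$ lies in the complex algebraic variety $k^2=k'^2=k_3+k_3'=0$, which has dimension three. Hence $d(L)=O(L^3)$. ∎

*Proof of Corollary 2.2.* Add to $\mathcal M$ the measurements $\phi\mapsto\int\phi(x,y)\,dy$ for $x\in\partial D$. This increases $d(L)$ by at most $(L+1)^2$. Theorem 2.1 then gives potentials $v_t$ for which $\Phi_{v_t}1$ is also independent of $t$.

Let $\psi_t$ solve (1.1) with $v=v_t$ and $\psi_t|_{\partial D}=1$, and put $\sigma_t=\psi_t^2$. The substitution $\psi=\psi_tu$ gives $\Lambda_{\sigma_t}f=\Phi_{v_t}f-f\,\Phi_{v_t}1$. Therefore $\Lambda_{\sigma_t}-\Lambda_{\sigma_0}=\Phi_{v_t}-\Phi_{v_0}$. The functions $\psi_t$ have the same Cauchy data, so they coincide outside $B$. They are distinct because $v_t=\Delta\psi_t/\psi_t$. ∎

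## 7. Proof of Lemma 3.1

We may assume that $K$ is an integer. Given numbers $t_\gamma$, $|\gamma|\le K$, put
$$f=\sum_\gamma t_\gamma S_\gamma^v,\qquad d_\alpha=\sum_\gamma t_\gamma A_{\gamma\alpha}=t_\alpha-\int Y_\alpha vf\,dx,\quad|\alpha|\le K.$$
By (3.2),
$$f=\sum_{|\alpha|\le K}d_\alpha S_\alpha-G^K(vf),\qquad G^K(x,y)=G_0(x,y)-\sum_{|\alpha|\le K}S_\alpha(x)Y_\alpha(y).\tag{7.1}$$

We claim that the operator with kernel $|x|^{K+1}G^K(x,y)|y|^{-K-1}$ is bounded on $L^2(1<|x|<2)$, uniformly in $K$. The terms $H_\alpha$ of (3.6) contribute a kernel of size $O(K^2(4/9)^K)$. The Newtonian part preserves spherical harmonics. Put $\rho=|x|/|y|$. For degree $l$, its radial kernel is $((2l+1)|y|)^{-1}$ times
$$\begin{array}{lll}\rho^{l+K+1}\ \text{ for }\rho<1,&\rho^{K-l}\ \text{ for }\rho>1,&\text{if }l>K;\\[2pt] \rho^{l+K+1}-\rho^{K-l}\ \text{ for }\rho<1,\qquad&0\ \text{ for }\rho>1,\qquad&\text{if }l\le K.\end{array}$$
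These kernels are bounded by $1$, which proves the claim.

Since $v$ is small, (7.1) implies
$$\big\||x|^{K+1}f\big\|_{L^2(1<|x|<2)}\le CK^C2^K\max_\alpha|d_\alpha|.$$
The same bound follows for $t_\alpha=d_\alpha+\int Y_\alpha vf\,dx$. ∎

## 8. Proof of Lemma 4.1

Put
$$Q(f,f')=\iint\frac{f(x)f'(y)}{4\pi|x-y|}\,dx\,dy.$$

**Lemma 8.1.** *Let $1\le N\le E$ and $e^{-E}\le\eta\le1$. Let $F$ be a real symmetric form on $\mathcal H_N$, of norm at most $1$ for the supremum norm on $B_1$. Then there are real $p',p''\in C_0^\infty(B_1)$ such that, with an absolute constant $C_1$,*
$$\|p'\|_{C^k}\le C_k\eta^{-1/2}E^{C_1N+10k},\qquad\|p''\|_{C^k}\le C_k\eta^{-1}E^{2C_1N},\tag{8.1}$$
$$\Big|\int p'uu'\Big|\le e^{-2E}\sup_{B_2}|u|\,\sup_{B_2}|u'|\qquad\text{for }u,u'\text{ harmonic in }B_2,\tag{8.2}$$
$$\Big|\int p''uu'-Q(p'u,p'u')-F(u,u')\Big|\le\eta\,\sup_{B_1}|u|\,\sup_{B_1}|u'|\qquad\text{for }u,u'\in\mathcal H_N.\tag{8.3}$$

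*Proof.* Fix a radial function $\chi\ge0$ of Gevrey class 2, supported in $B_1$ and equal to $1$ on $B_{3/4}$. Put $\Lambda=E^{10}$.

On $\mathbb S^2$ take the product of the Gauss–Legendre rule with $N+1$ nodes and the rule with $2N+2$ equally spaced longitudes. Denote its nodes by $e_k$ and its weights by $\mu_k>0$. It is exact in degree $2N$ and invariant under $e\mapsto-e$, and its nodes are $cN^{-2}$-separated.

Call a quantity *negligible* if it is $O(e^{-E^3})$. The Fourier transform of a compactly supported function of Gevrey class 2 decays like $e^{-c|\xi|^{1/2}}$. Each amplitude below is a fixed cutoff of this class times a function that is holomorphic and bounded by $E^{CN}$ in a fixed complex neighbourhood of its support. Each nonzero frequency $\Lambda e_k$ or $\Lambda(e_k\pm e_{k'})$ has length at least $cE^8$. Oscillatory integrals with these amplitudes and frequencies are therefore negligible. We normalize $u,u'\in\mathcal H_N$ to be bounded by $1$ on $B_1$.

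Consider the real function
$$\varphi_0=\chi\sum_k\mu_k^{1/2}e^{i\Lambda e_kx}.$$
By Plancherel's formula, up to a negligible error,
$$Q(\varphi_0u,\varphi_0u')=\sum_k\mu_kQ_{e_k}(u,u'),\qquad Q_e(u,u')=Q(\chi e^{-i\Lambda ex}u,\ \chi e^{i\Lambda ex}u').$$
The map from $\mathcal H_N\otimes\mathcal H_N$ to functions of $e$ defined by $Q_e$ commutes with rotations. Hence $Q_e(u,u')$ is a spherical polynomial of degree at most $2N$, and the sum equals $\int Q_e\,de$. This form is real and rotation invariant. Its matrix in the basis $Y_\alpha$ is therefore $\lambda_{|\alpha|}\delta_{\alpha\beta}$, with $|\lambda_l|\le CN^2$.

The same form equals $\int\varphi_2uu'$ for a radial function
$$\varphi_2=\sum_{k=0}^Nd_k\,\chi(x/t_k),\qquad t_k^2=\tfrac12+\tfrac k{2N}.$$
Indeed, the conditions $\sum_kd_kt_k^{2l+3}=\lambda_l\big/\int\chi Y_{(l,0)}^2$ for $l\le N$ form a Vandermonde system, whose solution satisfies $|d_k|\le E^{CN}$.

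Now put
$$W_eu=\sum_{l=0}^N\Lambda^{-2-l}(2i\,e\cdot\nabla)^lu.$$
Then $-\Delta(e^{i\Lambda ex}W_eu)=e^{i\Lambda ex}u$. On $B_{1/2}$, the Newtonian potential of $\chi e^{i\Lambda ex}u$ differs from $e^{i\Lambda ex}W_eu$ by the Newtonian potential of $[\Delta,\chi](e^{i\Lambda ex}W_eu)$, which is negligible there.

As a function of $e$, the expression $(e\cdot\nabla)^lu(x)/l!$ is the spherical harmonic of degree $l$ in the expansion of $u(x+e)$. Exactness of the quadrature therefore gives
$$u(x+y)=\sum_k\mu_k\,\zeta(e_k,y)\,W_{e_k}u(x),\qquad\zeta(e,y)=\sum_{|\alpha|\le N}\frac{\Lambda^{2+|\alpha|}}{(2i)^{|\alpha|}|\alpha|!}\,Y_\alpha(e)Y_\alpha(y).\tag{8.4}$$
Write $F(u,u')=\iint\tilde F(x,y)u(x)u'(y)\,dx\,dy$, where
$$\tilde F(x,y)=\sum_{|\alpha|,|\beta|\le N}F(Y_\alpha,Y_\beta)\,\chi_\alpha(x)\chi_\beta(y),\qquad\chi_\alpha=\frac{\chi(2x)Y_\alpha}{\int\chi(2x)Y_\alpha^2\,dx}.$$
Define
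$$\varphi_1(x)=\sum_k\mu_k^{1/2}e^{-i\Lambda e_kx}\int\tilde F(x,y)\,\zeta(e_k,y-x)\,dy.$$
This function is supported in $B_{1/2}$ and satisfies $\|\varphi_1\|_{C^k}\le C_kE^{CN+10k}$. It is real because $\zeta(-e,y)=\overline{\zeta(e,y)}$. In $Q(\varphi_1u,\varphi_0u')$ the terms with two different nodes are negligible. By (8.4), the other terms add up to $F(u,u')$, up to a negligible error.

Finally, take
$$p'=t\varphi_0-\frac{\varphi_1}{2t},\qquad p''=t^2\varphi_2,\qquad t=\eta^{-1/2}E^{C'N}.$$
The left-hand side of (8.3) is at most $|Q(\varphi_1u,\varphi_1u')|/(4t^2)+Ct^2e^{-E^3}$. This is at most $\eta$ for a large absolute $C'$. Estimate (8.1) is immediate. Estimate (8.2) holds because every term of $p'$ oscillates with frequency $\Lambda$. ∎

We turn to Lemma 4.1. Let $|u|,|u'|\le1$ in $U$, and put
$$n=\lceil E^{1-\varepsilon/2}\rceil,\qquad N=10n,\qquad h=E^{-5C_1-8},\qquad\kappa=\exp(-E+E^{1-\varepsilon})\,h^{-2n}.$$
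Let $\pi_i^n$ denote the Taylor polynomial of degree $n$ at $x_i$. The Taylor term of degree $l$ of $u$ is bounded by $(2l+1)(E^2|x-x_i|)^l$. Hence
$$|F_i(u,u')-F_i(\pi_i^nu,\pi_i^nu')|\le Cn(2/E)^n\|F_i\|.\tag{8.5}$$
In the variable $y=(x-x_i)/h$, the form $\kappa^{-1}F_i(\pi_i^n\,\cdot\,,\pi_i^n\,\cdot\,)$ has norm at most $1$ on $\mathcal H_N$. Apply Lemma 8.1 to it with $\eta=h^{3n}$, obtaining $p_i'$ and $p_i''$. Define
$$p(x)=\sum_i\Big[\kappa^{1/2}h^{-5/2}\,p_i'\Big(\frac{x-x_i}h\Big)+\kappa h^{-3}\,p_i''\Big(\frac{x-x_i}h\Big)\Big].$$
Since $n\ln E=o(E)$, the two terms have sizes at most $e^{-E/2+o(E)}$ and $e^{-E+o(E)}$. Each derivative costs a fixed power of $E$. This gives the required $C^k$ bounds.

We have
$$T(w,p)(u,u')=\int puu'-\int pu\,G_w(pu')+O(\|p\|_\infty^3).$$
The cubic remainder, and all quadratic terms containing some $p_i''$, are at most $e^{-3E/2+o(E)}$. By (8.2), the same bound holds for:

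- the terms linear in $p_i'$;
- the interactions of $p_i'$ with $p_{i'}'$ for $i\ne i'$;
- the interaction of $p_i'$ with itself through $G_w(x,y)-(4\pi|x-y|)^{-1}$.

In the last two cases the kernel is harmonic in $x\in B(x_i,2h)$ and bounded by $CE^3$, so (8.2) applies.

What remains is, in the variables $y$,
$$\kappa\sum_i\Big(\int p_i''uu'-Q(p_i'u,p_i'u')\Big).$$
By (8.1), replacing $u,u'$ by $\pi_i^Nu,\pi_i^Nu'$ changes each bracket by at most $CN\eta^{-1}E^{2C_1N}(hE^2)^N\le h^{3n}$. By (8.3) and (8.5), the total error is at most
$$CE^6\exp(-E+E^{1-\varepsilon})\big(h^n+n(2/E)^n\big)+e^{-3E/2+o(E)}.$$
This implies (4.5). ∎

## 9. Proofs of Lemmas 4.2 and 4.3

*Proof of Lemma 4.2.* Put $n=E^{1-2\varepsilon}$ and $\rho=E^{-4\varepsilon}$. Suppose first that $u\in\mathcal X$ and that $|u|\le e^{-n}$ on some $U_i$.

On $B(x_i,\rho)$ we have
$$|u|\le1+(L+1)^2(1+\rho)^L\le\exp(2E^{1-3\varepsilon}).$$
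The logarithm of the mean square of a harmonic function over a sphere is convex in the logarithm of the radius. Applying this to the radii $2E^{-3}$, $\rho/2$ and $\rho$, we get
$$\sup_{B(x_i,\rho/4)}|u|\le C\exp\Big(-\frac{cn}{\ln E}+2E^{1-3\varepsilon}\Big)\le\exp(-E^{1-3\varepsilon}).$$

We propagate this estimate inside the shell $re^{-g}<|x|<r$, where $|u|\le2$. We use the three-ball inequality
$$\sup_{2B}|u|\le C\big(\sup_B|u|\big)^a\big(\sup_{4B}|u|\big)^{1-a},$$
in which $C$ and $a\in(0,1)$ are absolute constants. A chain of $O(\ln(1/\rho))$ balls with geometrically growing radii leads to the middle of the shell. A further $O(1/g)=o(\ln E)$ balls lead to any point of its middle third. Hence, with an absolute constant $C_2\ge3$,
$$|u|\le\exp(-E^{1-C_2\varepsilon})\qquad\text{for }re^{-2g/3}\le|x|\le re^{-g/3}.$$

We set $C_*=4C_2$, so that $C_2\varepsilon=\delta/4$. Computing (3.7) on the sphere $|x|=re^{-g/2}$, we find for $|\gamma|\le K$ that
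$$|\lambda_\gamma(u)|\le E^C2^K\exp(-E^{1-\delta/4})\le\eta:=\exp(-E^{1-\delta/3}).$$

Let $\|\cdot\|$ be the Minkowski functional of the convex symmetric set $\mathcal X$. By homogeneity, every $u$ in the span of $\mathcal X$ satisfies
$$|\lambda_\gamma(u)|\le\eta\max\big(\|u\|,\ e^n\sup_{U_i}|u|\big).$$
Apply the Hahn–Banach theorem to the space of pairs $(u,e^nu|_{U_i})$. It gives real functionals $\lambda_{\gamma,i}$ on $C(U_i)$, of norm at most $e^n$, such that $|\lambda_{\gamma,i}-\lambda_\gamma|\le\eta$ on $\mathcal X$.

Let $c^i_\alpha$ be the part of the first integral in (3.7) taken over the cell $\omega_i$. Then $\sum_ic_\alpha^i=c_\alpha$. For $|\alpha|\le L$, the functional $r^{|\alpha|}c^i_\alpha$ has norm at most $E^C$ on functions harmonic near $U_i$. The local form
$$F=\sum_i\sum_{\gamma,\alpha}M_{\gamma\alpha}\big(\lambda_{\gamma,i}\otimes c^i_\alpha+c_\alpha^i\otimes\lambda_{\gamma,i}\big)$$
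has norm at most $E^Ce^n$, and its error in (4.6) is at most $E^C\eta$. ∎

*Proof of Lemma 4.3.* Put $\hat Y_\alpha=r^{-|\alpha|}Y_\alpha$, $\hat M_{\alpha\beta}=r^{-|\alpha|-|\beta|}M_{\alpha\beta}$, and
$$V^*=\{(l,m):\ l\in\mathcal S,\ l\le L,\ |m|\le\min(l,L^\theta)\}.$$
This set contains all indices of $V$ of degree at most $L$. Call a quantity *moderate* if it is at most $E^{CL^\theta}$. Moderate quantities are smaller than $\exp(E^{1-3\delta/2})$.

The operator $x\cdot\nabla$ and the rotation generators preserve harmonic functions. By interior estimates, applying $O(L^\theta)$ of them and evaluating on $\bar B(x_i,E^{-3})$ has moderate norm on functions harmonic near $U_i$.

We first construct real functionals $\pi_{\gamma,i}$ on $U_i$, of moderate norm, with
$$\pi_{\gamma,i}(\hat Y_{\gamma'})=\delta_{\gamma\gamma'},\qquad\gamma,\gamma'\in V^*.\tag{9.1}$$
Pass to the complex harmonics $Y_l^m$, and let $\varphi$ be the longitude. Lagrange polynomials of degree $O(L^\theta)$ in $x\cdot\nabla$ and $-i\partial_\varphi$ select one $Y_l^m$ among those with indices in $V^*$. Then $|m|$ ladder operators turn it into $Y_l^0$ times a factor of modulus at least $1$.

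The function $Y_l^0$ is proportional to $|x|^l\mathsf p_l(x_3/|x|)$, where $\mathsf p_l$ is the Legendre polynomial. The $x_3$-derivative of this expression is $l|x|^{l-1}\mathsf p_{l-1}(x_3/|x|)$. The Christoffel–Darboux formula
$$l\,(\mathsf p_l'\,\mathsf p_{l-1}-\mathsf p_{l-1}'\,\mathsf p_l)=\sum_{k<l}(2k+1)\,\mathsf p_k^2\ge1$$
and the bound $|\mathsf p_l'|\le l^2$ give $|\mathsf p_l|+|\mathsf p_{l-1}|\ge l^{-3}$ on $[-1,1]$. So either the value or the $x_3$-derivative at $x_i$ recovers the coefficient, with a loss of at most $E^C$. Returning to the real basis and taking real parts gives (9.1).

Next consider the operator
$$\mathcal Q=\prod_{l\in\mathcal S,\ l\le L}(x\cdot\nabla-l)^2+\prod_{0\le m\le L^\theta}(\partial_\varphi^2+m^2)^2.$$
We have $\mathcal QY_\alpha=\mathcal Q_\alpha Y_\alpha$, where $\mathcal Q_\alpha=0$ for $\alpha\in V^*$ and $\mathcal Q_\alpha\ge1$ otherwise. For $\alpha\notin V^*$ with $|\alpha|\le L$, put
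$$\phi_{\alpha,i}(u)=\mathcal Q_\alpha^{-1}r^{-2}\int_{\omega_i}\hat Y_\alpha\,\mathcal Qu.$$
These functionals have moderate norms and vanish on $\hat Y_\gamma$ for $\gamma\in V^*$. They also satisfy $\sum_i\phi_{\alpha,i}(\hat Y_\beta)=\delta_{\alpha\beta}$. Define
$$F'=\sum_{\gamma,\gamma'\in V^*}\hat M_{\gamma\gamma'}\,\pi_{\gamma,1}\otimes\pi_{\gamma',1},$$
$$F''=\sum_i\sum_{\gamma\in V^*}\ \sum_{\alpha\notin V^*,\ |\alpha|\le L}\big(\hat M_{\gamma\alpha}-F'(\hat Y_\gamma,\hat Y_\alpha)\big)\big(\pi_{\gamma,i}\otimes\phi_{\alpha,i}+\phi_{\alpha,i}\otimes\pi_{\gamma,i}\big).$$
The form $F'$ has the required entries when both indices lie in $V^*$. The form $F''$ leaves these entries unchanged and corrects those with exactly one index in $V^*$. Thus $F=F'+F''$ is a local form of moderate norm with the required entries. ∎

## 10. Proof of Lemma 5.1

Let $\rho\le d$ be the largest rank of the system $\{\mathcal B(w_i,w_k)\}_{i<k}$ over all $w=(w_1,\dots,w_n)\in X^n$. We may assume that $\rho>0$. For a set $J$ of $\rho$ pairs $i<k$, put
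$$\Omega_J(w)=\bigwedge_{(i,k)\in J}\mathcal B(w_i,w_k).$$
Choose $J$, and $w$ in the box $\|w_i-w_i^0\|\le1$, so as to maximize $|\Omega_J(w)|$. The maximum $\Omega$ is positive, since a nonzero polynomial cannot vanish on a box. As $n(n-1)/2>\rho$, some pair is missing from $J$. We may assume that it is $(1,2)$.

Let $\|z\|,\|z'\|\le1$, and put
$$w'=(w_1+tz,\ w_2+tz',\ w_3,\dots,w_n),\qquad t=(6Nn^2)^{-1}.$$
Every $\Omega_{J'}$ has degree less than $n$ in each coordinate. By Markov's inequality, its $k$-th derivative in the direction $(z,z',0,\dots,0)$ is bounded on the box by $(2Nn^2)^k\,\Omega$. Taylor's formula gives
$$|\Omega_{J'}(w')-\Omega_{J'}(w)|\le(e^{1/3}-1)\,\Omega<\Omega/2.$$
Hence $|\Omega_J(w')|\ge\Omega/2$, while $|\Omega_{J'}(w')|\le3\Omega/2$ for all $J'$. By the maximality of $\rho$ and Cramer's rule,
$$\mathcal B(w_1',w_2')=\sum_{(i,k)\in J}y_{ik}\,\mathcal B(w_i',w_k'),\qquad|y_{ik}|\le3.$$
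Expand both sides by bilinearity. The left-hand side contains $t^2\mathcal B(z,z')$. Since $(1,2)\notin J$, no term on the right contains both $z$ and $z'$. Dividing by $t^2$ gives (5.1), with coefficients of modulus at most $3t^{-2}=108N^2n^4$. ∎

## References

[AS] G. S. Alberti and M. Santacesaria, *Calderón's inverse problem with a finite number of measurements*, Forum Math. Sigma **7** (2019), e35.

[B] A. I. Barvinok, *Problems of distance geometry and convex properties of quadratic maps*, Discrete Comput. Geom. **13** (1995), 189–202.

[CHS] L. Chesnel, N. Hyvönen and S. Staboulis, *Construction of invisible conductivity perturbations for the point electrode model in electrical impedance tomography*, arXiv:1412.6768.

[DVW] V. Duchêne, I. Vukićević and M. I. Weinstein, *Scattering and localization properties of highly oscillatory potentials*, Comm. Pure Appl. Math. **67** (2014), 83–128.

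[K] M. V. Klibanov, *Convexification of restricted Dirichlet-to-Neumann map*, arXiv:1708.01914.

[KLZ] M. V. Klibanov, J. Li and W. Zhang, *Electrical impedance tomography with restricted Dirichlet-to-Neumann map data*, arXiv:1803.11193.

[M] N. Mandache, *Exponential instability in an inverse problem for the Schrödinger equation*, Inverse Problems **17** (2001), 1435–1444.

[Na] J. Nash, *$C^1$ isometric imbeddings*, Ann. Math. **60** (1954), 383–396.

[No1] R. G. Novikov, *Multidimensional inverse spectral problem for the equation $-\Delta\psi+(v(x)-Eu(x))\psi=0$*, Funct. Anal. Appl. **22** (1988), 263–272.

[No2] R. G. Novikov, *On non-overdetermined inverse scattering at zero energy in three dimensions*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) **5** (2006), 279–328.

[O1] OpenAI, *Smooth anisotropic uniqueness in the Calderón problem from one boundary patch*, preprint, 2026, github.com/openai/math.

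[O2] OpenAI, *Nonuniqueness for bounded measurable scalar conductivities in three dimensions*, preprint, 2026, github.com/openai/math.

[P] G. Pataki, *On the rank of extreme matrices in semidefinite programs and the multiplicity of optimal eigenvalues*, Math. Oper. Res. **23** (1998), 339–358.

[S] E. T. Sawyer, *Unique continuation for Schrödinger operators in dimension three or less*, Ann. Inst. Fourier **34**(3) (1984), 189–200.

[SJ] L. Sarieddine and R. Jimenez, *Singular value counts and metric entropy in Calderón's inverse conductivity problem*, arXiv:2611.37652.

[SU] J. Sylvester and G. Uhlmann, *A global uniqueness theorem for an inverse boundary value problem*, Ann. Math. **125** (1987), 153–169.
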